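\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\nchar}{\mathrm{char}\,}
\newcommand{\Cobtwo}{\mathrm{Cob}_2}
\newcommand{\cobal}{\mathrm{Cob}_{\alpha}}
\newcommand{\udcobal}{\underline{\mathrm{DCob}}_{\,\alpha}}

\title[Cyclic covers and abelian realizations]{Cyclic covers and abelian realizations of two-dimensional topological theories}
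\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use cyclic covers of surfaces to give a short proof, over an arbitrary field, of the Khovanov--Ostrik--Kononov classification of two-dimensional topological theories with an abelian realization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\kk$ is arbitrary in this note. It may have any characteristic and need not be perfect.

Let $\Cobtwo$ be the category of oriented two-dimensional cobordisms, in which the object $m\ge 0$ is a union of $m$ circles. A sequence $\alpha=(\alpha_0,\alpha_1,\dots)$ in $\kk$, with generating function
\[
Z(T)=\sum_{n\ge 0}\alpha_nT^n,
\]
assigns the value $\alpha(\Sigma)=\alpha_{g_1}\cdots\alpha_{g_r}$ to a closed oriented surface $\Sigma$ whose components have genera $g_1,\dots,g_r$. Gluing the top of a cobordism $S\colon m\to m$ to its bottom gives a closed surface $\widehat S$. Put
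\[
\tr_\alpha(S)=\alpha(\widehat S)
\]
and extend linearly. A linear combination $f$ of cobordisms $m\to m'$ is \emph{negligible} if $\tr_\alpha(hf)=0$ for all $h\colon m'\to m$. Linear combinations of cobordisms modulo negligible ones are the morphisms of a category $\cobal$, whose additive Karoubi envelope is denoted $\udcobal$, see~\cite{KS,KOK}. For $\alpha=(t,t,\dots)$ the latter is the quotient of the Deligne category $\Rep(S_t)$ of~\cite{D} by negligible morphisms.

By construction, $\udcobal$ is a $\kk$-linear rigid symmetric monoidal category with $\End(\one)=\kk$, and its trace $\tr$ extends $\tr_\alpha$. It is \emph{nondegenerate}: for each nonzero $f\colon X\to Y$ there is $h\colon Y\to X$ with $\tr(hf)\ne0$. This property holds in $\cobal$ by definition and passes to direct sums and summands. We call the category \emph{semisimple} if it is abelian and each object is a finite direct sum of simple objects.

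\vspace{0.07in}

Let $L$ be any extension field of $\kk$. Let $\cC$ be an $L$-linear abelian rigid symmetric monoidal category with $\End(\one)=L$, finite-dimensional hom spaces and objects of finite length. Commutative Frobenius algebras $A$ in $\cC$ correspond to symmetric monoidal functors $\Cobtwo\to\cC$, with $A$ the image of the circle~\cite[Section 3.6]{Ko}. Such an algebra is an \emph{abelian realization} of $\alpha$ if, for every $g$, the functor takes the closed connected surface of genus $g$ to $\alpha_g$. Our goal is a simple proof of the following result of Khovanov, Ostrik and Kononov.

\begin{theorem}[{\cite[Theorems 3.2 and 3.7]{KOK}}]\label{thm_main}
For a sequence $\alpha$ in $\kk$ the following are equivalent.
\begin{itemize}
\item[(a)] $\alpha$ has an abelian realization.
\item[(b)] $\udcobal$ is semisimple.
\item[(c)] The generating function has these four properties:
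\begin{itemize}
\item[(1)] $Z(T)=P(T)/Q(T)$ for coprime $P,Q\in\kk[T]$;
\item[(2)] all roots of $Q$ in $\overline{\kk}$ are simple;
\item[(3)] $\deg P\le \deg Q+1$;
\item[(4)] if $\nchar\kk=p>0$, every residue of $Z(T)\,dT/T^2$ over $\overline\kk$ belongs to $\Fp$.
\end{itemize}
\end{itemize}
\end{theorem}

In~\cite{KOK} the sufficiency of (c) is proved by building a realization. The function $Z$ is split into partial fractions, and each kind of summand is realized separately, in characteristic zero by means of Deligne's theorems on $\Rep(S_t)$ and $\Rep(O_t)$. The pieces are then assembled in an external tensor product of categories. The proof of necessity uses extension of scalars for tensor categories and a decomposition result for Frobenius algebras. Meir~\cite{M} recovered the classification for algebraically closed fields of characteristic zero. He proves, for arbitrary algebraic structures, that the realizable invariants form a $\kk$-algebra, and then realizes a spanning set. Related classifications are given by Neyra~\cite{N} for open-closed theories and by Flake, Laugwitz and Posur~\cite[Proposition 3.16]{FLP} for subcategories of cobordisms.

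The proof below constructs no auxiliary tensor category or Frobenius algebra, and it needs no results on $\Rep(S_t)$ or $\Rep(O_t)$. It rests on one observation: \emph{the closure of $S^p$ is a $p$-fold cyclic cover of the closure of $S$}. A connected $p$-fold cover of a surface of genus $n+1$ has genus $pn+1$, and in characteristic $p$ condition (c) gives $\alpha_{pn+1}=\alpha_{n+1}^p$. These two facts imply that $\tr(f^p)=\tr(f)^p$, so nilpotent endomorphisms have trace zero and semisimplicity follows. Characteristic zero is handled by reduction modulo a single prime.

The use of covers appears to be new here, while the surrounding techniques are known. Deducing semisimplicity from traces of nilpotents is Jannsen's argument~\cite{J}, see also~\cite{AK} and~\cite[Theorem 1.1]{M}. Combining $p$-th powers under a trace with reduction modulo $p$ is the method of Zalesskii~\cite{Z} for group rings. Closest to our strategy is the work of Harman and Snowden~\cite[Theorem 7.11]{HS} on oligomorphic groups, where traces of nilpotent matrices are shown to vanish first in characteristic $p$ and then, by reduction, in characteristic zero. Our proof of necessity follows~\cite{KOK} in characteristic zero. In characteristic $p$ it applies the argument of~\cite[Lemma 2.2]{EHO} to an arbitrary endomorphism in place of the identity.

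\vspace{0.07in}

The rest of the note is arranged as follows.
\begin{itemize}
\item Section~\ref{sec_properties} contains three elementary lemmas.
\begin{itemize}
\item Section~\ref{subsec_fractions} turns condition (c) into a formula for $\alpha_n$.
\item Section~\ref{subsec_covers} computes the trace of a $p$-th power.
\item Section~\ref{subsec_reduction} recalls how to map a finitely generated ring to a prime field.
\end{itemize}
\item Section~\ref{sec_abelian} proves that (c) is necessary and then that it is sufficient. It ends with a restatement of the criterion in positive characteristic and an example.
\end{itemize}

\section{Properties of evaluations}\label{sec_properties}

\subsection{Partial fractions}\label{subsec_fractions}

We use the convention $0^0=1$.

\begin{lemma}\label{lem_fractions}
Let $\Omega$ be any algebraically closed field containing $\kk$. Condition {\rm (c)} holds if and only if there are finitely many $t_i,\gamma_i\in\Omega$ such that
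\begin{equation}\label{eq_exp}
\alpha_{n+1}=\sum_i t_i\gamma_i^{\,n}\quad\text{for all } n\ge 0,\qquad\text{with } t_i\in\Fp \text{ if } \nchar\kk=p>0. \tag{E}
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\kk$ by $\Omega$ does not affect (c), since $QZ=P$ is a homogeneous linear system over $\kk$ in the coefficients of $P$ and $Q$, and coprime polynomials stay coprime. We may take the $\gamma_i$ distinct. In the coordinate $u=1/T$ the equalities in \eqref{eq_exp} read
\[
Z=\alpha_0+\sum_i\frac{t_i}{u-\gamma_i}.
\]
The series $Z$ has such an expression exactly when it is rational with only simple poles on the projective line. Simplicity of the poles is (2) for finite $T$ and (3) for $T=\infty$. The form $Z\,dT/T^2=-Z\,du$ then has residue $-t_i$ at $u=\gamma_i$ and residue $\sum_i t_i$ at $u=\infty$. Hence (4) says that all $t_i$ lie in $\Fp$.
\end{proof}

\subsection{Cyclic covers}\label{subsec_covers}

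The next lemma is the key step.

\begin{lemma}\label{lem_covers}
Let $\beta$ be a sequence in a field $F$ of characteristic $p>0$ such that
\begin{equation}\label{eq_frob}
\beta_{pn+1}=\beta_{n+1}^{\,p}\quad\text{for all } n\ge0. \tag{F}
\end{equation}
Then $\tr_\beta(f^p)=\tr_\beta(f)^p$ for every $F$-linear combination $f$ of cobordisms $m\to m$.
\end{lemma}

\begin{proof}
First let $f=S$ be a single cobordism. The closure of $S^p$ is a necklace of $p$ copies of $S$. Rotating the necklace gives a free action of $\Z/p$ with quotient $\widehat S$. Let $\Sigma$ be a component of $\widehat S$, of genus $g$. The group $\Z/p$ permutes the components of the preimage of $\Sigma$ transitively, so there are two possibilities.
\begin{itemize}
\item The preimage consists of $p$ copies of $\Sigma$, and its value is $\beta_g^p$.
\item The preimage is connected. Its Euler characteristic is $p(2-2g)$, so its genus is $p(g-1)+1$. This forces $g\ge1$, and by \eqref{eq_frob} the value is again $\beta_g^p$.
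\end{itemize}
Multiplying over all $\Sigma$ gives $\tr_\beta(S^p)=\tr_\beta(S)^p$.

Now let $f=\sum_j c_jS_j$ and expand $f^p$ into terms indexed by words $(j_1,\dots,j_p)$. A cyclic shift of a word does not change the trace of its term. The nonconstant words form orbits of size $p$, so they contribute zero. Therefore
\[
\tr_\beta(f^p)=\sum_jc_j^p\,\tr_\beta(S_j^p)=\sum_jc_j^p\,\tr_\beta(S_j)^p=\tr_\beta(f)^p.\qedhere
\]
\end{proof}

\subsection{Reduction modulo a prime}\label{subsec_reduction}

The following fact is standard. The choice of the prime in its proof goes back to Schur~\cite{S}.

\begin{lemma}\label{lem_reduction}
A finitely generated subring $R$ of a field of characteristic zero has a unital homomorphism to $\Fp$ for some prime $p$.
\end{lemma}

\begin{proof}
By the Nullstellensatz, the quotient of $R\otimes\Q$ by a maximal ideal is a number field. Write it as $\Q(\theta)$, where $\theta\neq0$ is an algebraic integer with minimal polynomial $W\in\Z[T]$. The image of $R$ lies in $\Z[1/N][\theta]\cong\Z[1/N][T]/(W)$ for some $N\ge1$. Put $c=W(0)\ne0$. For a large integer $y$, the integer $W(cNy)/c$ is congruent to $1$ modulo $N$ and is different from $\pm1$. Thus it has a prime divisor $p$ not dividing $N$, and $\theta\mapsto cNy$ defines a homomorphism $\Z[1/N][\theta]\to\Fp$.
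\end{proof}

\section{Abelian realizations}\label{sec_abelian}

We need one fact about abelian rigid symmetric monoidal categories: in such a category \emph{a nilpotent endomorphism has trace zero}~\cite[Corollaire 3.6]{D}. It follows from additivity of the trace in exact sequences, applied to the filtration by kernels of the powers of the endomorphism.

\begin{proposition}\label{prop_necessary}
If $\alpha$ has an abelian realization, then it satisfies {\rm (c)}.
\end{proposition}

\begin{proof}
Let $A\in\cC$ be a realization over $L$, and let $x\in\End(A)$ be the image of a tube with one handle. The closure of a tube with $n$ handles has genus $n+1$, so $\tr(x^n)=\alpha_{n+1}$ for $n\ge0$. Let $\Omega$ be an algebraic closure of $L$. Extend the trace linearly from the subalgebra $L[x]\subset\End(A)$ to the finite-dimensional commutative algebra $B=\Omega\otimes_LL[x]$. We claim that nilpotent elements of $B$ have trace zero and that, in characteristic $p$, idempotents of $B$ have trace in $\Fp$.

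In characteristic zero, let $V\in L[T]$ be the product of the distinct irreducible factors of the minimal polynomial of $x$. Its roots in $\Omega$ are simple, so $V(x)$ generates the nilradical of $B$. The nilradical is therefore spanned by the elements $x^jV(x)$. These are nilpotent endomorphisms of $A$ and have trace zero.

In characteristic $p$, let $\sigma$ be the cyclic permutation of the factors of $A^{\otimes p}$, so that $(1-\sigma)^p=0$. For $b\in L[x]$ the endomorphism $b^{\otimes p}$ commutes with $\sigma$. Hence $(1-\sigma)b^{\otimes p}$ is nilpotent, and
\[
\tr(b)^p=\tr(b^{\otimes p})=\tr(\sigma\, b^{\otimes p})=\tr(b^p).
\]
On $B$, both $\tr(b)^p$ and $\tr(b^p)$ are additive in $b$ and are multiplied by $c^p$ when $b$ is multiplied by $c\in\Omega$. So they agree on all of $B$. If $b^{p^r}=0$, this gives $\tr(b)^{p^r}=0$, and if $b^2=b$, it gives $\tr(b)^p=\tr(b)$. The claim is proved.

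By the Chinese remainder theorem there are orthogonal idempotents $e_i\in B$ with sum $1$, and scalars $\gamma_i\in\Omega$, such that each $(x-\gamma_i)e_i$ is nilpotent. Then $x^n-\sum_i\gamma_i^ne_i$ is nilpotent for every $n\ge0$, and
\[
\alpha_{n+1}=\tr(x^n)=\sum_i\tr(e_i)\,\gamma_i^{\,n}.
\]
This is \eqref{eq_exp}, and Lemma~\ref{lem_fractions} applies.
\end{proof}

\begin{proposition}\label{prop_sufficient}
If $\alpha$ satisfies {\rm (c)}, then $\udcobal$ is semisimple.
\end{proposition}

\begin{proof}
{\it Step 1: nilpotent endomorphisms in $\cobal$ have trace zero.}
Let $f$ be a linear combination of cobordisms $m\to m$ that becomes nilpotent in $\cobal$, and suppose that $\tr_\alpha(f)\ne0$. Choose $t_i,\gamma_i\in\overline\kk$ as in \eqref{eq_exp}. Let $R\subset\overline\kk$ be the subring generated by these elements, $\alpha_0$, the coefficients of $f$ and $\tr_\alpha(f)^{-1}$. It contains every $\alpha_n$.

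There is a homomorphism $\phi$ from $R$ to a field of some characteristic $p>0$ with all $\phi(t_i)\in\Fp$: use the inclusion into $\overline\kk$ if $\nchar\kk>0$, and Lemma~\ref{lem_reduction} otherwise. By \eqref{eq_exp}, the sequence $\beta_n=\phi(\alpha_n)$ satisfies \eqref{eq_frob}. Applying $\phi$ to the coefficients of $f$ and using Lemma~\ref{lem_covers} repeatedly, we get
\[
\phi\bigl(\tr_\alpha(f)\bigr)^{p^r}=\phi\bigl(\tr_\alpha(f^{p^r})\bigr)=0
\]
for large $r$. This is impossible, since $\tr_\alpha(f)$ is a unit of $R$.

\vspace{0.07in}

{\it Step 2: hom spaces are finite-dimensional.}
We recall the argument of~\cite{KS}. Since $Z$ is rational, there are $K\geq 1$ and $c_0,\dots,c_K\in\kk$, with $c_K=1$, such that $\sum_jc_j\alpha_{n+j}=0$ for all $n\ge0$. Choose a component of a cobordism $S$, and let $S_j$ be the result of adding $j$ handles to it. In any closure these handles lie on a single component, so $\sum_jc_jS_j$ is negligible. Also, a closed component of genus $g$ may be replaced by the factor $\alpha_g$. Thus each hom space of $\cobal$ is spanned by the finitely many cobordisms all of whose components have nonempty boundary and genus less than $K$.

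\vspace{0.07in}

{\it Step 3: semisimplicity.}
Let $X$ be a finite direct sum of objects of $\cobal$, with projectors $\pi_i$ onto the summands. The radical $J$ of the finite-dimensional algebra $\End(X)$ is a nilpotent ideal. For $f\in J$ and $h\in\End(X)$ the diagonal entries $\pi_ihf\pi_i\in J$ are nilpotent, so $\tr(hf)=0$ by Step~1. Nondegeneracy gives $J=0$. Hence $\End(X)$ is a semisimple algebra, and so is $e\,\End(X)\,e$ for every idempotent $e$.

By Wedderburn's theorem, every object of $\udcobal$ is then a finite direct sum of objects whose endomorphism rings are division algebras. If $f$ is a nonzero morphism between two objects of this kind, choose $h$ with $\tr(hf)=\tr(fh)\ne0$. Then $hf$ and $fh$ are invertible, so $f$ is an isomorphism. Consequently $\udcobal$ is equivalent to a direct sum of categories of finite-dimensional modules over division algebras, and it is semisimple.
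\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The two propositions give (a)$\Rightarrow$(c)$\Rightarrow$(b). Assume (b). Since $\End(\one)=\kk$, the unit object is simple, and the spaces $\Hom(X,Y)\cong\Hom(\one,Y\otimes X^*)$ are finite-dimensional. So the circle in $\udcobal$ is an abelian realization of $\alpha$, with $L=\kk$.
\end{proof}

In positive characteristic the argument replaces conditions (2)--(4) by a single identity.

\begin{corollary}\label{cor_char_p}
Let $\nchar\kk=p>0$. A sequence $\alpha$ has an abelian realization if and only if $Z(T)$ is rational and $\alpha_{pn+1}=\alpha_{n+1}^{\,p}$ for all $n\ge0$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq_exp}. Conversely, Lemma~\ref{lem_covers} with $\beta=\alpha$ gives the conclusion of Step~1 above, and Steps~2 and~3 need only rationality in addition.
\end{proof}

The identity puts no condition on $\alpha_0$, which reflects the fact that the sphere has no connected $p$-fold cover.

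\begin{example}
We revisit the two sequences of~\cite[Example 3.10]{KOK}. For the sequence $\alpha=(-1,2,1,3,4,7,\dots)$ the term $\alpha_{n+1}$ is the Lucas number $\ell_n$. The classical congruence $\ell_{pn}\equiv \ell_n \pmod p$ shows that $\alpha$ has an abelian realization in every positive characteristic. For the Fibonacci sequence $\alpha=(1,1,2,3,5,\dots)$ we have $\alpha_3\not\equiv\alpha_2^2\pmod 2$, so there is no abelian realization in characteristic $2$. The prime $2$ should therefore be omitted from the list in part (a) of that example.
\end{example}

\end{document}
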